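\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\argmin}{\operatorname*{argmin}}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PPa}{\mathcal{P}_{\mathrm{ac}}(\Omega)}

\begin{document}

\title{A short proof of the convergence of the TV-JKO scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carlier and Poon that, in a bounded
convex domain, the JKO scheme for the total variation converges to a weak
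solution of a fourth-order equation if the densities stay bounded away from
zero. The main simplification is a direct proof of the maximum principle, in
which a level set of the minimizer is compared with its image under one
implicit step of the heat equation. The proof needs no entropic
regularization, generalized geodesics, $\BV$ estimate for Wasserstein
projections or Aubin--Lions theorem. It gives convergence in every $L^p$,
$p<\infty$, uniformly in time.
\end{abstract}

\medskip
\textbf{MS Classification:} 35G31, 49Q22.

\section{Introduction}\label{sec-intro}

The total variation has been a standard tool for denoising since the work of
Rudin, Osher and Fatemi \cite{ROF}. For probability densities, Burger, Franek
and Sch\"onlieb \cite{BFS} proposed to combine it with the quadratic
Wasserstein distance $W_2$, which leads to the gradient flow considered here.

Throughout, $\Omega$ is a bounded open convex subset of $\R^d$ with outer normal
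$\nu$, and $\PPa$ is the set of probability densities on $\Omega$. We write
\[
J(\rho):=\sup\Big\{\int_\Omega \rho\,\dive z \;:\;
z\in C^1_c(\Omega,\R^d),\ |z|\le 1\Big\}
\]
for the total variation of $\rho\in L^1(\Omega)$. Its Wasserstein gradient flow
is, formally,
\begin{equation}\label{pde}
\partial_t\rho+\dive\Big(\rho\,\nabla\dive\frac{\nabla\rho}{|\nabla\rho|}\Big)=0
\quad\text{in }(0,T)\times\Omega,\qquad \rho(0)=\rho_0,
\end{equation}
with no flux through $\partial\Omega$. The associated scheme of Jordan,
Kinderlehrer and Otto \cite{JKO}, with time step $\tau>0$, is
\begin{equation}\label{jko}
\rho_0^\tau=\rho_0,\qquad
\rho_k^\tau\in\argmin_{\rho\in\PPa}
\Big\{\frac1{2\tau}W_2^2(\rho_{k-1}^\tau,\rho)+J(\rho)\Big\}.
\end{equation}
Carlier and Poon \cite[Theorem 5.2]{CP} proved that \eqref{jko} converges, along
a subsequence, to a weak solution of \eqref{pde}, provided the iterates have a
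common positive lower bound. Our purpose is to prove this theorem, under the same
assumptions, by simpler means.

\smallskip

The proof in \cite{CP} has three substantial ingredients. The Euler--Lagrange
equation is obtained through an entropic regularization. The maximum principle
$\rho_k^\tau\le\|\rho_0\|_{L^\infty}$ is deduced from convexity along generalized
geodesics \cite{AGS} and from the $\BV$ estimate for Wasserstein projections of
De Philippis, M\'esz\'aros, Santambrogio and Velichkov \cite{DMSV}. That estimate
is the deepest input: it was derived from the five gradients inequality, using
regularity theory for optimal maps and several approximations. Finally, strong
compactness comes from a theorem of Rossi and Savar\'e \cite{RS}.

Chambolle, Duval and Machado \cite{CDM} later replaced the entropic
regularization by a linearization of the transport term and an auxiliary
Rudin--Osher--Fatemi problem. Lin and Santambrogio \cite{LS} used a modified
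scheme to construct solutions of \eqref{pde} on the torus, assuming bounds on
$\rho_0$ only. Both papers take the discrete maximum principle from \cite{CP},
and thus depend on \cite{DMSV}.

\smallskip

Our main contribution is a direct proof of the maximum principle. In outline, a
level set $E=\{\rho_1^\tau>s\}$ minimizes $J(\chi_E)+\tau^{-1}\int_E\varphi$,
where $\varphi$ is the Kantorovich potential. In a convex domain, diffusing
$\chi_E$ does not increase $J$. It therefore cannot decrease the second term,
which means that $\int_E\Delta\varphi\ge0$. But if $s>\|\rho_0\|_{L^\infty}$, the
optimal map $\id-\nabla\varphi$ expands volumes on $E$, so that $\Delta\varphi<0$
there. Hence $E$ is negligible. The other two ingredients of \cite{CP} then take
a few lines each.

Several ideas are borrowed. The linearization and the minimality of level sets
come from \cite{CDM}. Testing a minimizer with a diffusion is the idea of the
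flow interchange technique of Matthes, McCann and Savar\'e \cite{MMS}. The
closest earlier argument is in \cite{LS}, where the sign of
$\int\nabla\rho\cdot\nabla\dive z$, for $\dive z\in\partial J(\rho)$ and
$\rho,\dive z\in H^1$, is found on the torus by translations and yields bounds
in continuous time. Combining the Monge--Amp\`ere equation with the
arithmetic--geometric mean inequality is a familiar device, see \cite{CNV} and,
for $L^\infty$ bounds on JKO steps, \cite{CS}. The passage to the limit follows
\cite{JKO,CP}.

\smallskip

Section \ref{sec-facts} lists the textbook results that we use. Optimality
conditions are derived in section \ref{sec-opti} and the maximum principle in
section \ref{sec-max}. That section also checks the lower bound in the two cases
treated in \cite{CP}; the general minimum principle conjectured there is not
addressed. The convergence theorem is stated and proved in section
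\ref{sec-conv}.

\section{Some classical facts}\label{sec-facts}

The functional $J$ is convex, one-homogeneous and lower semicontinuous on
$L^1(\Omega)$. The embedding $\BV(\Omega)\subset L^1(\Omega)$ is compact, and the
coarea formula reads $J(\rho)=\int_0^\infty J(\chi_{\{\rho>s\}})\,ds$ for
$\rho\ge0$, see \cite[Chapter 3]{AFP}. For $z\in L^\infty(\Omega,\R^d)$ and
$\xi\in L^2(\Omega)$, the conditions $\dive z=\xi$ and $z\cdot\nu=0$ mean that
\begin{equation}\label{weakdiv}
\int_\Omega z\cdot\nabla u=-\int_\Omega\xi u\qquad\forall u\in C^1(\Omb).
\end{equation}

For the following facts on optimal transport, see \cite{San,Vil}. The distance
$W_2$ is continuous for $L^1(\Omega)$ convergence. Given $\varphi\in C(\Omb)$,
let $\varphi^c(y):=\min_{x\in\Omb}\{\frac12|x-y|^2-\varphi(x)\}$. For
$\mu_0,\mu_1\in\PPa$,
\begin{equation}\label{dual}
\frac12W_2^2(\mu_0,\mu_1)=\max_{\varphi\in C(\Omb)}
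\Big\{\int_\Omega\varphi\,\mu_1+\int_\Omega\varphi^c\mu_0\Big\}.
\end{equation}
There is a maximizer with $\varphi=\varphi^{cc}$, called a \emph{Kantorovich
potential} between $\mu_1$ and $\mu_0$. It is $\mathrm{diam}(\Omega)$-Lipschitz,
and $\frac12|\cdot|^2-\varphi$ is the restriction to $\Omb$ of the convex function
\begin{equation}\label{psi}
\psi(x):=\max_{y\in\Omb}\Big\{x\cdot y-\frac12|y|^2+\varphi^c(y)\Big\},
\qquad x\in\R^d,
\end{equation}
whose gradient lies in $\Omb$ a.e.\ in $\R^d$. By Brenier's theorem,
$\nabla\psi=\id-\nabla\varphi$ is the unique optimal map from $\mu_1$ to $\mu_0$.
Likewise $\id-\nabla\varphi^c$ is the optimal map from $\mu_0$ to $\mu_1$. So if
$\mu_0>0$ a.e., then $\varphi^c$, and hence $\varphi$, is unique up to an additive
constant.

Finally, the density $D^2_a\psi$ of the absolutely continuous part of the
positive semidefinite measure $D^2\psi$ satisfies
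$\mu_0(\nabla\psi)\det D^2_a\psi=\mu_1$, $\mu_1$-a.e.\ (McCann \cite{McC}, see
\cite[Theorem 4.8]{Vil}). If $\mu_0\le M$, the arithmetic--geometric mean
inequality therefore gives
\begin{equation}\label{MA}
\Delta\psi\ge d\,(\mu_1/M)^{1/d}\chi_\Omega
\qquad\text{in the sense of measures on }\R^d.
\end{equation}

\section{Optimality conditions for JKO steps}\label{sec-opti}

In this section and the next, we fix $\tau>0$ and $\rho_0\in\PPa$ with $\rho_0>0$
a.e., and we let $\rho_1$ be a solution of
\begin{equation}\label{onestep}
\min_{\rho\in\PPa}\Big\{\frac1{2\tau}W_2^2(\rho_0,\rho)+J(\rho)\Big\},
\end{equation}
which exists by the direct method. Let $\varphi$ be the Kantorovich potential
between $\rho_1$ and $\rho_0$, and set
\[
G(\sigma):=J(\sigma)+\frac1\tau\int_\Omega\varphi\,\sigma .
\]
We choose the additive constant in $\varphi$ so that $G(\rho_1)=0$. Parts (i) and
(ii) below, and their proofs, follow \cite{CDM}.

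\begin{prop}\label{EL}
\begin{itemize}
\item[(i)] $G(\sigma)\ge0$ for every nonnegative $\sigma\in\BV(\Omega)$.
\item[(ii)] $G(\chi_{\{\rho_1>s\}})=0$ for a.e.\ $s>0$.
\item[(iii)] If $\rho_1\ge\alpha>0$, then $\int_\Omega\varphi=0$, $G\ge0$ on
$\BV(\Omega)\cap L^\infty(\Omega)$, and there is $z\in L^\infty(\Omega,\R^d)$ with
$|z|\le1$, $\dive z=-\varphi/\tau$ and $z\cdot\nu=0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By homogeneity we may assume that $\sigma\in\PPa$. For $t\in(0,1)$, let
$\sigma_t:=\rho_1+t(\sigma-\rho_1)$, and let $\varphi_t$ be the Kantorovich
potential between $\sigma_t$ and $\rho_0$ that has the same mean as $\varphi$.
Using $\varphi_t$ as a competitor in \eqref{dual} for the pair $(\rho_0,\rho_1)$,
we get
\[
\frac12W_2^2(\rho_0,\sigma_t)-\frac12W_2^2(\rho_0,\rho_1)
\le t\int_\Omega\varphi_t(\sigma-\rho_1).
\]
Since $J$ is convex and $\rho_1$ solves \eqref{onestep}, it follows that
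\[
J(\sigma)-J(\rho_1)+\frac1\tau\int_\Omega\varphi_t(\sigma-\rho_1)\ge0 .
\]
By Ascoli's theorem, $\varphi_t$ converges uniformly along some sequence $t\to0$.
The $c$-transform is continuous for uniform convergence, so the limit is a
Kantorovich potential between $\rho_1$ and $\rho_0$, and thus equals $\varphi$.
Hence $G(\sigma)\ge G(\rho_1)=0$.

(ii) The coarea formula and Fubini's theorem give
$0=G(\rho_1)=\int_0^\infty G(\chi_{\{\rho_1>s\}})\,ds$, and the integrand is
nonnegative by (i).

(iii) Taking $s<\alpha$ in (ii) gives $\int_\Omega\varphi=0$. So $G$ is unchanged
when a constant is added to its argument, and (i) extends to all bounded $\BV$
functions. In particular
$|\tau^{-1}\int_\Omega\varphi u|\le\int_\Omega|\nabla u|$ for $u\in C^1(\Omb)$. By
the Hahn--Banach theorem, $\nabla u\mapsto\tau^{-1}\int_\Omega\varphi u$ extends
to a linear form of norm at most $1$ on $L^1(\Omega,\R^d)$. The field $z$ that
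represents it satisfies \eqref{weakdiv} with $\xi=-\varphi/\tau$.
\end{proof}

\section{Upper and lower bounds for JKO steps}\label{sec-max}

\subsection{Diffusion in a convex domain}

We need the classical fact that diffusion with Neumann conditions in a convex
domain does not increase the total variation (see \cite{LMP} for a Gaussian
version). We include a proof, by Bernstein's method.

\begin{lem}\label{diffusion}
Let $E\subset\Omega$ satisfy $J(\chi_E)<\infty$ and let $\eps>0$. There is
$v\in H^1(\Omega)$ with $0\le v\le1$, $J(v)\le J(\chi_E)$ and
\begin{equation}\label{resolvent}
\int_\Omega(v-\chi_E)\,u=-\eps\int_\Omega\nabla v\cdot\nabla u
\qquad\forall u\in H^1(\Omega).
\end{equation}
\end{lem}

\begin{proof}
First let $U$ be a smooth bounded open convex set, and let
$f\in C^\infty(\overline U)$ with $0\le f\le1$. The solution of
\[
v-\eps\Delta v=f\ \text{ in }U,\qquad \nabla v\cdot\nu=0\ \text{ on }\partial U,
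\]
is smooth up to the boundary and satisfies $0\le v\le1$. For $\delta>0$,
$g:=(\delta^2+|\nabla v|^2)^{1/2}$ is a convex function of $\nabla v$, so
\[
\eps\Delta g\ge\eps\,\frac{\nabla v\cdot\nabla\Delta v}{g}
=\frac{\nabla v\cdot(\nabla v-\nabla f)}{g}
\ge\frac{|\nabla v|^2}{g}-|\nabla f| .
\]
Differentiating $\nabla v\cdot\nu=0$ in the tangent direction $\nabla v$ gives
$g\,\nabla g\cdot\nu=-(D\nu\,\nabla v)\cdot\nabla v$ on $\partial U$. This is
nonpositive because $U$ is convex. Hence $\int_U\Delta g\le0$, and letting
$\delta\to0$ we obtain $\int_U|\nabla v|\le\int_U|\nabla f|$.

Now exhaust $\Omega$ by smooth open convex sets $U_n\Subset\Omega$ (for instance,
sublevel sets of mollifications of the gauge of $\Omega$). Let $f_n$ be a
mollification of $\chi_E$ at a scale smaller than
$\mathrm{dist}(U_n,\partial\Omega)$, so that
$\int_{U_n}|\nabla f_n|\le J(\chi_E)$. Let $v_n$ be the corresponding solution in
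$U_n$. Testing its equation with $v_n$ gives
$\eps\int_{U_n}|\nabla v_n|^2\le|\Omega|$. Along a subsequence, $\chi_{U_n}v_n$
and $\chi_{U_n}\nabla v_n$ therefore converge weakly in $L^2(\Omega)$, to some
$v\in H^1(\Omega)$ and to its gradient. The weak form of the equation and the
bounds $0\le v_n\le1$ and $\int_{U_n}|\nabla v_n|\le J(\chi_E)$ pass to the limit.
\end{proof}

\subsection{Maximum principle}

\begin{thm}\label{max}
If $0<\rho_0\le M$ a.e., then $\rho_1\le M$ a.e.
\end{thm}

\begin{proof}
Otherwise, by Proposition \ref{EL}(ii), there is $s>M$ such that
$E:=\{\rho_1>s\}$ has positive measure and $G(\chi_E)=0$. Let $v_\eps$ be given by
Lemma \ref{diffusion}. Since $G(v_\eps)\ge0=G(\chi_E)$ and
$J(v_\eps)\le J(\chi_E)$, we have $\int_\Omega(v_\eps-\chi_E)\varphi\ge0$. With
$u=\varphi$ in \eqref{resolvent} and $\psi$ as in \eqref{psi}, this becomes
\begin{equation}\label{sign}
\int_\Omega(\nabla\psi-\id)\cdot\nabla v_\eps\ge0 .
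\end{equation}

On the other hand, \eqref{MA} gives $\Delta\psi\ge\lambda\chi_E$, where
$\lambda:=d(s/M)^{1/d}>d$. Let $\eta_\delta$ be a standard mollifier and
$\psi_\delta:=\psi*\eta_\delta$. Since $\Omega$ is convex, $\nabla\psi_\delta$
takes its values in $\Omb$, and so $(\nabla\psi_\delta-\id)\cdot\nu\le0$ a.e.\ on
$\partial\Omega$. As $v_\eps\ge0$, the divergence theorem yields
\[
\int_\Omega(\nabla\psi_\delta-\id)\cdot\nabla v_\eps
\le\int_\Omega(d-\Delta\psi_\delta)\,v_\eps
\le\int_\Omega(d-\lambda\,\chi_E*\eta_\delta)\,v_\eps .
\]
Letting $\delta\to0$ and using \eqref{sign}, we find
$\int_\Omega(d-\lambda\chi_E)\,v_\eps\ge0$.

Taking $u=v_\eps$ in \eqref{resolvent} shows that
$\eps\|\nabla v_\eps\|_{L^2}^2\le|\Omega|$. For fixed $u$, the right-hand side of
\eqref{resolvent} is thus $O(\sqrt\eps)$, and the bounded family $v_\eps$
converges weakly in $L^2(\Omega)$ to $\chi_E$ as $\eps\to0$. We conclude that
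$(d-\lambda)|E|\ge0$, a contradiction.
\end{proof}

\subsection{Minimum principle in dimension one and for radial data}

The next result, due to \cite{CP}, is not used in the proof of the convergence
theorem. It shows that the assumption of that theorem holds in two cases. The
radial argument of \cite{CP} becomes shorter when applied to a single level set.

\begin{prop}\label{min}
Assume that $\rho_0\ge\alpha>0$, and that either $\Omega=(0,R)\subset\R$, or
$\Omega=B(0,R)\subset\R^d$ and $\rho_0$ is radial. Then $\rho_1\ge\alpha$.
\end{prop}

\begin{proof}
The function $W_2^2(\rho_0,\cdot)$ is strictly convex
\cite[Proposition 7.19]{San}, so $\rho_1$ is unique. In both cases $\rho_1$,
$\varphi$ and $\psi$ are therefore functions of $r=|x|\in(0,R)$. If the claim
fails, there is $s\in(0,\alpha)$ such that $E:=\{\rho_1>s\}$ satisfies
$G(\chi_E)=0$ and $|\Omega\setminus E|>0$. Having finite perimeter, $E$ is, up to
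a null set, a union of shells whose radii can accumulate only at $0$. Let
$A=\{a<r<b\}$ be a maximal shell in its complement.

If $b<R$, moving the interface $\{r=b\}$ shows, by Proposition \ref{EL}(i), that
$b$ is a local minimum point of
$r\mapsto r^{d-1}-\tau^{-1}\int_0^r\varphi(t)t^{d-1}dt$. The derivative of this
function is $r^{d-1}h(r)$, with $h(r):=(d-1)/r-\varphi(r)/\tau$. Hence $h(b)=0$
and the right derivative of $h$ at $b$ is nonnegative. This gives
$\varphi'(b^+)\le0$, that is, $\psi'(b^+)\ge b$. If $a>0$, the same argument with
$(d-1)/r+\varphi(r)/\tau$ and its left derivative gives $\psi'(a^-)\le a$. Since
$|\nabla\psi|=\psi'(r)$ is nondecreasing, $\nabla\psi$ sends almost no point of
$\Omega\setminus A$ into $A$. Thus
$\alpha|A|\le\int_A\rho_0\le\int_A\rho_1\le s|A|$, a contradiction.
\end{proof}

\section{Convergence of the scheme under a lower bound}\label{sec-conv}

Fix $T>0$ and an initial datum such that
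\begin{equation}\label{datum}
\rho_0\in\PPa\cap\BV(\Omega)\cap L^\infty(\Omega),\qquad\rho_0\ge\alpha>0 .
\end{equation}
Let $N:=\lceil T/\tau\rceil$, define $\rho_1^\tau,\dots,\rho_N^\tau$ by
\eqref{jko}, and set $\rho^\tau(t):=\rho^\tau_{\lceil t/\tau\rceil}$ for
$t\in[0,T]$. As in \cite{CP}, we assume that
\begin{equation}\label{lower}
\rho_k^\tau\ge\alpha\ \text{ a.e.\ in }\Omega,
\quad\text{for all small $\tau$ and all }k\le N .
\end{equation}
This is automatic in the two situations of Proposition \ref{min}. The notion of
solution is also that of \cite{CP}.

\begin{defi}\label{defsol}
A curve $\rho\in L^\infty((0,T),\BV(\Omega)\cap L^\infty(\Omega))\cap
C([0,T],(\PP(\Omb),W_2))$ is a weak solution of \eqref{pde} with the no-flux
condition if there is $z\in L^\infty((0,T)\times\Omega,\R^d)$, with
$\dive z\in L^2((0,T),H^1(\Omega))$, such that for a.e.\ $t$
\begin{equation}\label{calib}
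|z(t)|\le1,\qquad z(t)\cdot\nu=0,\qquad
J(\rho(t))=\int_\Omega\rho(t)\dive z(t),
\end{equation}
and such that for every $u\in C_c^\infty([0,T)\times\Omb)$
\begin{equation}\label{weakform}
\int_0^T\!\!\int_\Omega\rho\,\partial_tu+\int_\Omega\rho_0\,u(0)
=\int_0^T\!\!\int_\Omega\rho\,\nabla\dive z\cdot\nabla u .
\end{equation}
\end{defi}

\begin{thm}\label{main}
Assume \eqref{datum} and \eqref{lower}. Every sequence of time steps tending to
$0$ has a subsequence along which, for every $p\in[1,\infty)$,
\[
\sup_{t\in[0,T]}\Big(\|\rho^\tau(t)-\rho(t)\|_{L^p(\Omega)}
+W_2(\rho^\tau(t),\rho(t))\Big)\to0,
\]
where $\rho$ is a weak solution in the sense of Definition \ref{defsol}. In
particular $\rho^\tau\to\rho$ strongly in $L^p((0,T)\times\Omega)$.
\end{thm}

\begin{proof}
We drop the superscript $\tau$ from the iterates.

\smallskip
\emph{Step 1: compactness.} Using $\rho_{k-1}$ as a competitor in \eqref{jko}
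gives
\begin{equation}\label{energy}
J(\rho_k)\le J(\rho_0),\qquad
\sum_{k=1}^NW_2^2(\rho_{k-1},\rho_k)\le2\tau J(\rho_0).
\end{equation}
By \eqref{lower} and Theorem \ref{max}, all iterates therefore belong to
\[
K:=\{\sigma\in\PPa\;:\;\alpha\le\sigma\le\|\rho_0\|_{L^\infty},\
J(\sigma)\le J(\rho_0)\}.
\]
This set is compact in $L^1$ and bounded in $L^\infty$, hence compact in $L^p$.
The identity $(K,L^p)\to(K,W_2)$ is a continuous bijection defined on a compact
space. So $(K,W_2)$ is compact and the inverse map is uniformly continuous. Next,
\eqref{energy} and the Cauchy--Schwarz inequality give
\[
W_2^2(\rho^\tau(s),\rho^\tau(t))\le2J(\rho_0)\,(|t-s|+\tau).
\]
Extract a subsequence that converges in $(K,W_2)$ at all rational times. By the
last inequality, it converges uniformly on $[0,T]$ to a continuous curve
$\rho:[0,T]\to(K,W_2)$. By uniform continuity of the inverse map, it also
converges in $L^p$, uniformly in $t$.

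\smallskip
\emph{Step 2: the field $z$.} Let $z_k$ be the field given by Proposition
\ref{EL}(iii) at the $k$-th step, and let $\xi_k:=\dive z_k$. Then $\xi_k$ is
Lipschitz with zero mean, $\id+\tau\nabla\xi_k$ is the optimal map from $\rho_k$
to $\rho_{k-1}$, and
\begin{equation}\label{subdiff}
\int_\Omega\xi_k\rho_k=J(\rho_k),\qquad
\int_\Omega\xi_k\sigma\le J(\sigma)\quad\forall\sigma\in K .
\end{equation}
Define $z^\tau$ and $\xi^\tau$ by the same interpolation as $\rho^\tau$. By
\eqref{lower} and \eqref{energy},
\[
\alpha\int_0^T\!\!\int_\Omega|\nabla\xi^\tau|^2
\le\tau\sum_{k=1}^N\int_\Omega|\nabla\xi_k|^2\rho_k
=\frac1\tau\sum_{k=1}^NW_2^2(\rho_{k-1},\rho_k)\le2J(\rho_0).
\]
By the Poincar\'e--Wirtinger inequality and a further extraction, $\xi^\tau$
converges weakly in $L^2((0,T),H^1(\Omega))$ to some $\xi$, and $z^\tau$ converges
weakly-$*$ in $L^\infty$ to some $z$ with $|z|\le1$. The linear relation
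\eqref{weakdiv} passes to the limit, so $\dive z(t)=\xi(t)$ and $z(t)\cdot\nu=0$
for a.e.\ $t$. For any measurable $I\subset(0,T)$, we use \eqref{subdiff}, the
lower semicontinuity of $J$ with Fatou's lemma, and the strong $L^2$ convergence
of $\rho^\tau$ to get
\begin{align*}
\int_I\!\int_\Omega\xi\rho=\lim_\tau\int_I\!\int_\Omega\xi^\tau\rho
&\le\int_IJ(\rho)\le\liminf_\tau\int_IJ(\rho^\tau)\\
&=\lim_\tau\int_I\!\int_\Omega\xi^\tau\rho^\tau=\int_I\!\int_\Omega\xi\rho .
\end{align*}
Equality holds throughout and $I$ is arbitrary, which proves \eqref{calib}.

\smallskip
\emph{Step 3: the equation.} Let $u\in C_c^\infty([0,T)\times\Omb)$, extended by
zero for $t\ge T$, and take $\tau$ so small that $u$ vanishes for $t\ge T-\tau$.
Set $u_k:=u(k\tau)$, and $u^\tau(t):=u_{k-1}$ for $t\in((k-1)\tau,k\tau]$.
Summation by parts and Taylor's formula give
\begin{align*}
\int_0^T\!\!\int_\Omega\rho^\tau\partial_tu+\int_\Omega\rho_0u_0
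&=\sum_{k=1}^N\int_\Omega u_{k-1}(\rho_{k-1}-\rho_k)\\
&=\sum_{k=1}^N\int_\Omega
\big(u_{k-1}\circ(\id+\tau\nabla\xi_k)-u_{k-1}\big)\rho_k\\
&=\int_0^T\!\!\int_\Omega\rho^\tau\nabla\xi^\tau\cdot\nabla u^\tau+R_\tau,
\end{align*}
where, by \eqref{energy},
\[
|R_\tau|\le\frac12\|D^2u\|_{L^\infty}\sum_{k=1}^NW_2^2(\rho_{k-1},\rho_k)
\le\tau\|D^2u\|_{L^\infty}J(\rho_0).
\]
In $L^2((0,T)\times\Omega)$, $\rho^\tau\nabla u^\tau$ converges strongly to
$\rho\nabla u$ and $\nabla\xi^\tau$ converges weakly to $\nabla\dive z$. Letting
$\tau\to0$ yields \eqref{weakform}.
\end{proof}

\end{document}
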